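\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\cH{{\cal H}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\tC{\widetilde C}
\def\arsinh{\,{\rm arsinh}}

\begin{document}
\title{\bf On generality of Starobinsky and Higgs inflation for inhomogeneous initial conditions of arbitrarily high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zone of initial conditions leading to sufficient Starobinsky and Higgs inflation without assuming any symmetry. Space is a three-torus which is small compared with the Hubble radius. Scalar waves may carry nearly all of the initial energy, and gravitational waves a small fraction of it. We prove from the full Einstein equations that the solution stays regular until the potential becomes important, under smallness conditions which do not depend on the ratio of the initial energy to the height of the plateau. The inflaton freezes after a bounded displacement, and the number of e-folds obeys explicit upper and lower bounds. For Starobinsky inflation with no mean shear and an isotropic wave stress, the boundary of the zone with 60 e-folds lies, in the Jordan frame, between the values 73 and 88 of $1+2\beta(R+\dot R/H)$. We also prove that the torus leaves the Hubble radius and becomes close to de Sitter space if the initial conformal factor exceeds a multiple of the logarithm of the ratio of scales.
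\end{abstract}
\maketitle

\section{Introduction}

Observations of the CMB favour inflaton potentials with a long plateau \cite{planck}, the best known examples being Starobinsky \cite{star} and Higgs \cite{higgs} inflation. The plateau lies about ten orders of magnitude below the Planck density. A universe born at high energy must therefore pass through a long decelerated stage, and one would like to know which initial conditions survive it. For a flat Friedmann universe of fixed initial energy this was studied in \cite{MST}. Mishra, M\"uller and Toporensky \cite{MMT} let the energy be arbitrary and mapped numerically, in both the Einstein and Jordan frames, the zone which yields 60 e-folds. Later work added global phase portraits \cite{JT}, spatial curvature \cite{curv} and shear \cite{shear}. All of these studies assume homogeneity.

This assumption is least reliable at high energy, since gradient energy decays more slowly than kinetic energy. It is the basis of a well known objection to plateau models \cite{ISL}. A proposed answer is a small compact universe \cite{CSS,Linde04,Linde17}. Once a torus is well inside the Hubble radius, its inhomogeneities should redshift as radiation, however long one has to wait for inflation. Simulations support this picture \cite{East,Clough,Joana,Corman}. Other simulations, in boxes larger than the Hubble radius, find that the growth of gradients spoils inflation \cite{GIS}, and that the required smoothness becomes more severe as the plateau is lowered \cite{anti}. Both conclusions involve extrapolation from finitely many runs.

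The available theorems do not cover this regime. Wald's theorem \cite{Wald} concerns homogeneous models with a cosmological constant. Ringstr\"om's stability theorem \cite{Ring08} starts from data which are already close to de Sitter space. The results of \cite{KS} allow large inhomogeneities, but do not follow the inflaton or count e-folds. The description of short waves as radiation \cite{Isaacson} has been justified in several settings \cite{HL}, but over fixed time intervals. To our knowledge, the onset of inflation has not been proved without symmetry for data dominated by inhomogeneities far above the plateau.

In the present paper we give such a proof for a small torus, and we locate the zone of good initial conditions. Several ingredients are borrowed. The gauge is that of Andersson and Moncrief \cite{AM}. Combining a slowly growing high-order energy with a normal form at low order is a standard strategy for nonlinear waves, going back to \cite{Shatah}. The absence of collinear three-wave interactions is known from the theory of gravitational wave turbulence \cite{GN}. The freezing of a homogeneous field by radiation is familiar from quintessence \cite{SWZ}.

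We describe the initial conditions and state the results in section \ref{sec:setup}. The evolution from an arbitrary energy scale is controlled in section \ref{sec:evol}, and the inflationary stage in section \ref{sec:gen}. In section \ref{sec:jordan} we pass to the Jordan frame and compare with the homogeneous case. Section \ref{sec:concl} contains our conclusions.

\section{Starobinsky and Higgs inflation in the Einstein frame}
\label{sec:setup}

We set $m_p=1$. The Starobinsky Lagrangian is $\frac12(R+\beta R^2)$, and in this case we put $F=1+2\beta R$ and $V_0=1/(8\beta)$. The Higgs Lagrangian is $\frac12FR-\frac12(\pa\varphi)^2-\frac14\lambda_H\varphi^4$ with $F=1+\xi\varphi^2$, where $\xi\ge1$ is fixed, and we put $V_0=\lambda_H/(4\xi^2)$. Multiplying the Jordan metric by $F$ gives Einstein gravity with a canonical field $\phi$ and the potential
\begin{equation}
V=V_0U,\qquad U=\Big(1-\frac1F\Big)^2,\qquad
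\frac{d\phi}{d\ln F}=\sqrt{\frac32}\,D,\qquad D^2=1+\frac{F}{6\xi(F-1)} .
\label{pot}
\end{equation}
For Higgs inflation this formula refers to $\phi>0$, and $F$ is even in $\phi$. Starobinsky inflation corresponds to $\xi=\infty$, with $F=e^{\sqrt{2/3}\,\phi}$ for all $\phi$. In both models $U$ and each of its derivatives are bounded on every half-line $\phi\ge\phi_-$, and $U_\phi=O(1/F)$ as $\phi\to+\infty$. We take the end of inflation to be at $F_e=1+2/\sqrt3$, where the Starobinsky slow-roll parameter equals one.

\subsection{Field equations on a torus}

On $T^3=(\mathbb R/2\pi\mathbb Z)^3$ we write the Einstein-frame metric as
\[
ds^2=a(\eta)^2\big[-\alpha^2d\eta^2+g_{ij}(dx^i+X^id\eta)(dx^j+X^jd\eta)\big].
\]
The slices have constant mean curvature (CMC) $3H(\eta)$, and the spatial coordinates are harmonic for $g$. An overbar denotes the average with the measure $d^3x/(2\pi)^3$, and $\langle\cdot\rangle$ the average with the extra factor $\sqrt{\det g}$. We normalize $\langle1\rangle=\langle\alpha\rangle=1$ and $\bar X=0$. Then the volume is $(2\pi a)^3$, the mean proper time is $dt=a\,d\eta$, and
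\[
\cH\equiv aH=a'/a=da/dt ,
\]
where a prime denotes $d/d\eta$. Expansion is accelerated when $\cH'>0$.

Write the extrinsic curvature as $a(\cH g+\Sigma)$ with $\Sigma$ traceless, and put $\nu=\alpha-1$. With ${\cal R}_{ij}$ the Ricci tensor of $g$, the evolution equations are
\begin{align}
(\pa_\eta-{\cal L}_X)g&=2\alpha\Sigma+2\cH\nu g,\qquad (\pa_\eta-{\cal L}_X)\phi=\alpha\Pi,\label{e1}\\
(\pa_\eta-{\cal L}_X)\Sigma_{ij}&=-(\alpha+1)\cH\Sigma_{ij}+2\alpha\Sigma_{ik}\Sigma^k{}_j+\nabla_i\nabla_j\alpha-\alpha{\cal R}_{ij}+\alpha\pa_i\phi\,\pa_j\phi+\lambda g_{ij},\label{e2}\\
(\pa_\eta-{\cal L}_X)\Pi&=-(3\alpha-1)\cH\Pi+\nabla^i(\alpha\pa_i\phi)-\alpha a^2V_\phi,\label{e3}
\end{align}
where $\lambda=\alpha(a^2V-3\cH^2)+\cH^2-\cH'$. The constraints are
\begin{equation}
{\cal R}+6\cH^2=|\Sigma|^2+\Pi^2+|\nabla\phi|^2+2a^2V,\qquad \nabla^j\Sigma_{ij}=\Pi\,\pa_i\phi .
\label{con}
\end{equation}
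The trace of (\ref{e2}) and the time derivative of $\pa_j(\sqrt{\det g}\,g^{ij})=0$ give
\begin{align}
\Delta_g\alpha&=\alpha f-\langle\alpha f\rangle,\qquad f=|\Sigma|^2+\Pi^2+3\cH^2-a^2V,\label{lapse}\\
3\cH'&=\big\langle\alpha\,(a^2V-|\Sigma|^2-\Pi^2)\big\rangle,\label{ray}\\
\Delta_gX^i&=2\alpha\Gamma^i_{jk}\Sigma^{jk}-2\alpha\Pi\nabla^i\phi-2\Sigma^{ij}\pa_j\alpha+\cH\nabla^i\alpha .\label{shift}
\end{align}
In harmonic coordinates $\Delta_g=g^{ij}\pa_i\pa_j$ on functions, and ${\cal R}_{ij}=-\frac12g^{ab}\pa_a\pa_bg_{ij}$ plus terms quadratic in $\pa g$.

\subsection{Initial conditions with arbitrary energy}

We split each field into its mean and the remainder,
\[
g=\gamma+h,\qquad \Sigma=B+S,\qquad \phi=\bar\phi+\psi,\qquad \Pi=\bar\Pi+\tilde\Pi .
\]
Let $\Lambda^2$ be minus the coordinate Laplacian, and let $\|\cdot\|_s=\|\Lambda^s\cdot\|_{L^2}$. The inhomogeneities are measured by
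\[
\zeta_s=\|(\tilde\Pi,S,\pa\psi,\pa h)\|_s,\qquad \zeta=\zeta_4 .
\]
We choose the unit of length so that $a=1$ initially. The two parameters of the problem are
\[
\eps=H_0>0,\qquad v=V_0/H_0^2\le1 .
\]
Thus $\eps$ is the initial size of the torus in Hubble units, and $v\to0$ is the limit of high initial energy. We also write $\phi_0$ for the initial value of $\bar\phi$, and put $\delta=\eps/a$ and $n=\ln a$.

For $k\in\mathbb Z^3\setminus\{0\}$ let $\omega_k=|k|_\gamma=(\gamma^{ij}k_ik_j)^{1/2}$, and let $P_k$ be the transverse-traceless (TT) projector. From the Fourier coefficients we form the amplitudes and actions
\begin{equation}
z_k^\pm=\Big(\tilde\Pi_k\pm i\omega_k\psi_k,\ P_k\big(S_k\pm\tfrac i2\omega_kh_k\big)\Big),\qquad
J_k=\frac{|z_k^+|^2}{2\delta^2\omega_k},
\end{equation}
with tensor norms taken with $\gamma$. The tensor part of $J_k$ is denoted by $J_k^T$. The averaged variables are
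\begin{equation}
x=\frac{\bar\Pi}{\delta},\quad \sigma=\frac B\delta,\quad y=\frac{\cH}{\delta},\quad u=va^4,\quad
w=\sum_kJ_k\omega_k,\quad r=w+\frac{|\sigma|^2}2 .
\end{equation}
Up to the factor $\eps^2/a^4$, the quantities $x^2/2$, $|\sigma|^2/2$, $w$ and $uU$ are the kinetic, shear, wave and potential energy densities.

We call smooth CMC data in harmonic coordinates {\em admissible} if
\begin{enumerate}
\item[(A1)] $K^{-1}\le\gamma\le K$ and $|B|+|\bar\Pi|+\zeta\le K\eps$;
\item[(A2)] $\sum_kJ_k|k\cdot e|\ge1/K$ for every unit vector $e$;
\item[(A3)] $\|(S,\pa h)\|_4\le\kappa\eps$ and $\zeta_s\le K'\eps$.
\end{enumerate}
Here $K$ and $K'$ are arbitrary fixed constants. The integer $s$ and the number $\kappa>0$ depend only on $K$, and are chosen in section \ref{sec:evol}. Condition (A2) says that the waves are present and are not confined to a plane. Condition (A3) says that gravitational waves carry a small fixed fraction of the energy. The fraction carried by scalar waves is not required to be small.

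Such data are easy to construct by the conformal method. Take a flat metric $\gamma$, a constant traceless $B_0$, and functions $\psi_0$, $\pi_0$ with $\overline{\pi_0\pa\psi_0}=0$. For small $\hat\eps$ put
\[
g=\Theta^4\gamma,\qquad \phi=\phi_0+\hat\eps\psi_0,\qquad \Pi=\hat\eps\,\Theta^{-6}\pi_0,\qquad
\Sigma=\Theta^{-2}(\hat\eps B_0+\mathbb LY),
\]
where $\mathbb L$ is the conformal Killing operator. The source of the momentum constraint has zero mean, so it is solved by some $Y=O(\hat\eps^2)$. For $V_0=O(\hat\eps^2)$, the mean of the Hamiltonian constraint fixes $H_0=O(\hat\eps)$, and contraction gives $\Theta=1+O(\hat\eps^2)$. The passage to harmonic coordinates is also of order $\hat\eps^2$. Hence the data are admissible, for suitable $K,K'$ and small $\hat\eps$, whenever the wave vectors of $(\psi_0,\pi_0)$ span space. Up to a small change of constants, admissibility persists under all small perturbations among CMC data, so no symmetry is involved.

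The outcome is governed by three numbers, evaluated on the initial slice:
\begin{equation}
\Omega_{\rm kin}=\frac{x_0^2}6,\qquad \Omega_r=\frac{r_0}3,\qquad
\Omega_{\min}=\frac{w_{\min}}3,\qquad w_{\min}=\min_{\det\gamma_1=1}\sum_kJ_k(0)\,|k|_{\gamma_1}.
\end{equation}
As $\eps,v\to0$ at bounded $\phi_0$ we have $\Omega_{\rm kin}+\Omega_r\to1$.

\begin{theorem}\label{th1}
Fix $K,K'$, a bounded interval $I$ and $\vartheta>0$. There are $\eps_*,v_*>0$ such that all admissible data with $\phi_0\in I$, $\eps\le\eps_*$ and $v\le v_*$ have the following properties.

(i) The development is regular up to the slice $a=v^{-1/8}$. The value $\phi_*$ of $\bar\phi$ there is within $\vartheta$ of $\phi_0+{\rm sgn}(x_0)\,\Delta$, for some $\Delta$ with
\begin{equation}
\sqrt6\arsinh\sqrt{\Omega_{\rm kin}/\Omega_r}\ \le\ \Delta\ \le\ \sqrt6\arsinh\sqrt{\Omega_{\rm kin}/\Omega_{\min}}+\vartheta .
\label{disp}
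\end{equation}

(ii) If $F_*=F(\phi_*)\ge3$, the development remains regular until $F(\bar\phi)$ falls to $F_e$. The number $N$ of e-folds in the uninterrupted accelerated stage which ends there obeys
\begin{equation}
\frac34(F_*-\ln F_*)-2.31-\frac14\ln\frac{\Omega_r}{\Omega_{\min}}\ \le\ N\ \le\
\frac34F_*-\frac14\ln F_*+\frac{F_*}{8\xi}+1+3.1\,\frac{\Omega_r}{\Omega_{\min}} .
\label{Nb}
\end{equation}
\end{theorem}

No relation between $\eps$ and $v$ is assumed. At fixed $\eps$ the initial energy may therefore be arbitrarily far above the plateau.

Since $\phi_0$ is bounded in Theorem \ref{th1}, a sufficiently small torus remains inside the Hubble radius. For inflation to smooth the universe, it must last long enough to take the torus out. This requires only a slightly larger field.

\begin{theorem}\label{th2}
Fix $K,K'$. There is a constant $\Gamma$ with the following property. For any $N_0$ and $\vartheta>0$ there are $\eps_*,v_*>0$ such that the development of any admissible data with $\eps\le\eps_*$, $v\le v_*$, $\phi_0>0$ and
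\[
F(\phi_0)\ge\Gamma\ln\frac1{\eps v^{1/4}}
\]
contains a stage of $N_0$ e-folds during which the torus is larger than the Hubble radius and the metric, in Hubble units, is $\vartheta$-close in $C^2$ to a flat de Sitter torus.
\end{theorem}

\section{Evolution from an arbitrary initial energy scale}
\label{sec:evol}

Both theorems rest on the following description of the pre-inflationary stage.

\begin{proposition}\label{prop}
For every $K$ there are $s$, $\kappa$ and $C$ such that the following holds. Given $K'$, $M\ge1$ and $\phi_-$, for sufficiently small $\eps$ the development of admissible data is foliated by smooth CMC slices as long as $u\le M$ and $\bar\phi\ge\phi_-$. On these slices $C^{-1}\le\gamma\le C$, $\zeta+|B|\le C\delta$, $y\ge1/C$, and
\begin{gather}
\bar\phi_n=\frac xy+O(\eps e^{-n/2}),\qquad x_n=-x-\frac{uU_\phi}{y}+O(\eps e^{-n/2}),\label{a1}\\
3y^2=\frac{x^2}2+r+uU+O(\eps),\label{a2}\\
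3y^2=3+\int_0^n\big(4uU-x^2-|\sigma|^2\big)\,dn+O(\eps),\label{a3}\\
w_{\min}-O(\eps)\le r\le r_0+O(\eps),\label{a4}\\
3\cH'/\delta^2\ge uU-x^2-2r-O(\eps).\label{a5}
\end{gather}
Here $U$ and $U_\phi$ are evaluated at $\bar\phi$. The threshold on $\eps$ and the implied constants do not depend on $v$, $\phi_0$ or $n$.
\end{proposition}

The difficulty is that the quadratic terms in the field equations are of relative size $\delta\sim\cH$. They are as strong as the Hubble friction, and they act for an unbounded number of e-folds. We first bound a very high Sobolev norm by a power of $a$ which does not depend on the order of the norm. By interpolation, moderate norms then grow very slowly. This is enough to show that the quadratic terms average out.

\subsection{An energy estimate}

Put $q=(\phi,g/2)$ and $\pi=(\Pi,\Sigma)$, regarded as lists of coordinate components, and define
\[
E_s=\overline{|\Lambda^s\pi|^2+g^{ij}\,\pa_i\Lambda^sq\cdot\pa_j\Lambda^sq}\,,\qquad
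m=|\bar\Pi|+|B|+\zeta,\qquad \mu=m+\cH+a\sqrt{V_0}\,.
\]
For bounded $\gamma^{\pm1}$ and small $\zeta$, the energy $E_s$ is comparable to $\zeta_s^2$ uniformly in $s$.

\begin{lemma}\label{lem}
Suppose that $K_1^{-1}\le\gamma\le K_1$, $\bar\phi\ge\phi_-$ and $\cH\ge0$, and that $\mu$ is smaller than a constant independent of $s$. Then for every even $s\ge4$
\begin{equation}
E_s'\le\big(Cm+C_s\|\pa h\|_{L^\infty}+\tC\mu^2\big)E_s+\tC m\zeta^2 .
\label{en}
\end{equation}
Here $C$ depends only on $K_1$, the constant $C_s$ also on $s$, and $\tC$ also on the model and $\phi_-$.
\end{lemma}

{\em Proof.} In the Leibniz expansion of $\Lambda^s(f_1f_2)$, the two terms in which all derivatives fall on one factor have coefficient one. By the Moser inequality the others are bounded by $C_s(\|\pa f_1\|_{L^\infty}\|f_2\|_{s-1}+\|\pa f_2\|_{L^\infty}\|f_1\|_{s-1})$. Interpolating $\|\cdot\|_{s-1}$ between $\|\cdot\|_s$ and $L^2$, we obtain
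\begin{equation}
\|f_1f_2\|_s\le\|f_1\|_{C^1}\big(2\|f_2\|_s+C_s\|f_2-\bar f_2\|_{L^2}\big)+(1\leftrightarrow2).
\label{prod}
\end{equation}
The leading constant does not depend on $s$.

Up to constants, the right sides of (\ref{lapse}) and (\ref{shift}) consist of the quadratic terms $|\Sigma|^2$, $\Pi^2$, $\Sigma\,\pa h$ and $\Pi\,\pa\psi$, contracted with $\gamma$, and of terms of higher order. Here we count $\cH$ and $a\sqrt{V_0}$ as first order, and $\nu$, $X$ as second order. We invert the constant-coefficient operator $\Delta_\gamma$ and apply (\ref{prod}) to the quadratic terms. The terms of higher order are bounded by the ordinary Moser inequalities. The leading parts of those containing $\nu$ or $X$, including $(g^{ij}-\gamma^{ij})\pa_i\pa_j(\nu,X)$, are absorbed on the left by (\ref{prod}) when $\mu$ is small. Doing this first for $s=4$ and then in general, we find
\begin{equation}
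\|(\nu,X)\|_{s+2}\le(Cm+\tC\mu^2)\zeta_s+\tC m\zeta .
\label{ell}
\end{equation}
In particular $\|(\nu,X)\|_6\le\tC\mu\zeta$. Also $|\bar\nu|\le\tC\mu\zeta^2$, since $\langle\nu\rangle=0$.

Equations (\ref{e1})--(\ref{e3}) have the form
\[
(\pa_\eta-X\cdot\pa)q=\alpha\pi+{\cal F}_1,\qquad
(\pa_\eta-X\cdot\pa)\pi=\alpha g^{ij}\pa_i\pa_jq-2\cH\pi+{\cal F}_2 .
\]
The only second-order term in ${\cal F}_1$ is $\gamma\,\pa X$. The non-constant second-order terms in ${\cal F}_2$ are $\Sigma\Sigma$, $\pa h\,\pa h$, $\pa\psi\,\pa\psi$ and $\pa\pa\nu$. No term contains more than one derivative of $q$, any derivative of $\pi$, or more than two derivatives of $\nu$. Hence $\|\pa{\cal F}_1\|_s+\|{\cal F}_2\|_s$ is bounded by the right side of (\ref{ell}).

Now apply $\Lambda^s$ and differentiate $E_s$. After integration by parts the principal terms cancel, leaving first derivatives of $\alpha g^{ij}$ and $X$. These, together with $(g^{ij})'$, contribute at most $(Cm+\tC\mu^2)E_s$. The friction term is non-positive. The commutators with $\alpha\pi$ and with $X\cdot\pa$ are at most $\tC\mu^2\zeta_s$. The remaining commutator obeys
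\[
\big\|[\Lambda^s,\alpha g^{ij}]\pa_i\pa_jq\big\|_{L^2}\le C_s\big(\|\pa h\|_{L^\infty}\zeta_s+\zeta\,\zeta_{s-1}\big)+\tC\mu^2\zeta_s ,
\]
and interpolation gives $C_s\zeta\,\zeta_{s-1}\le m\zeta_s+\tC m\zeta$. Finally $\tC m\zeta E_s^{1/2}\le mE_s+\tC^2m\zeta^2$. This proves (\ref{en}). $\square$

The lemma also allows us to continue the foliation. Smooth data have a unique maximal globally hyperbolic development \cite{CBG,RingBook}. The linearization of the CMC condition is the operator in (\ref{lapse}), which is invertible on functions of zero mean for small $\mu$. By the implicit function theorem, each smooth CMC slice therefore belongs to a smooth CMC foliation with $\alpha>0$. Harmonic coordinates on its leaves are unique up to translations and depend smoothly on the leaf. If the hypotheses of the lemma hold on a bounded interval of $\eta$, then (\ref{en}) bounds every Sobolev norm there, and the fields have a smooth limit at the end of the interval. By maximality the limiting slice lies in the development, and the foliation continues.

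To prove Proposition \ref{prop}, it is thus enough to assume, and then strictly improve, the bounds
\begin{equation}
K_1^{-1}\le\gamma\le K_1,\quad \zeta\le K_1\delta,\quad \|\pa h\|_{L^\infty}\le K_1\kappa\delta,\quad
K_1^{-1}\le y\le K_2,\quad |B|+|\bar\Pi|\le K_1\cH .
\label{boot}
\end{equation}
The constant $K_1$ will depend only on $K$, and $K_2$ also on $M$ and $\phi_-$. For the rest of this section $\tC$ may depend on all fixed parameters, but not on $\eps$, $v$, $\phi_0$ or $n$. Note that $\mu\le\tC\delta$, because $a^2V_0=u\delta^2$.

Suppose that $C_sK_1^2\kappa\le1$ and that $\eps$ is small. Dividing (\ref{en}) by $\cH$, we get $dE_s/dn\le CE_s+\tC\delta^2$. Therefore $\zeta_s\le\tC\delta a^{C_0}$, where $C_0$ depends only on $K_1$. We now fix an even $s\ge4+160\,C_0$, and then fix $\kappa$. Interpolation between $\zeta_4$ and $\zeta_s$ gives
\begin{equation}
\zeta_{20}\le\tC d,\qquad d\equiv\delta a^{1/10}.
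\label{slow}
\end{equation}

\subsection{Adiabatic invariants of the waves}

We write $O_j$ for a number bounded by $\tC d^j$, or a function so bounded in $H^{16}$. The expressions below lose fewer than four derivatives, so (\ref{slow}) controls all of them.

By (\ref{ell}), $\nu$ and $X$ are $O_2$. The means of (\ref{e1}) and (\ref{e2}), together with (\ref{ray}), give
\[
\gamma'=2B+O_3,\qquad B'=O_2,\qquad \cH'=O_2 .
\]
The Hamiltonian constraint gives $\Delta_\gamma{\rm tr}\,h=O_2$, and the harmonic condition then gives ${\rm div}\,h=O_2$. Tracelessness of $\Sigma$ and the momentum constraint give ${\rm tr}\,S=O_2$ and ${\rm div}\,S=O_2$. So $h$ and $S$ equal their TT parts up to $O_2$.

Write $\gamma=A^TA$, where $A'=bA$ and $b=\frac12A^{-T}\gamma'A^{-1}$. In the orthonormal frame defined by $A$ we have $b=B+O_3$, and the wave vectors ${\bf k}=A^{-T}k$ obey ${\bf k}'=-b{\bf k}$. In this frame the non-zero modes of (\ref{e1})--(\ref{e3}) satisfy
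\begin{align*}
\psi'&=\tilde\Pi+O_3, &\tilde\Pi'&=-2\cH\tilde\Pi+\Delta\psi-h_{ab}\pa_a\pa_b\psi+O_3,\\
h'&=2S-(Bh+hB)+2\pa_{(a}X_{b)}+O_3, & S'&=-2\cH S+(BS+SB)+\tfrac12\Delta h+\pa\pa\nu+{\cal Q}+O_3 .
\end{align*}
Here ${\cal Q}$ is a sum of rotationally covariant terms of the types $SS$, $h\,\pa\pa h$, $\pa h\,\pa h$ and $\pa\psi\,\pa\psi$. The projector $P_k$ removes the terms with $X$ and $\nu$. Let $L_kT=P_k(BT+TB)$ for a TT tensor $T$, and let $L_k$ and $P_k'$ act as zero on the scalar component. Then
\begin{equation}
(z_k^\pm)'=\Big(\pm i\omega_k-\cH+\frac{\omega_k'}{2\omega_k}+P_k'\Big)z_k^\pm+\Big(L_k-\cH-\frac{\omega_k'}{2\omega_k}\Big)z_k^\mp+{\cal N}_k+O_3 ,
\label{mode}
\end{equation}
where ${\cal N}_k$ collects the quadratic terms, with $h$ and $S$ replaced by their TT parts. Since $P_kP_k'P_k=0$ and $\delta'=-\cH\delta$, the first bracket drops out of $J_k'$, and
\begin{equation}
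J_k'=\frac1{\delta^2\omega_k}\,{\rm Re}\Big(z_k^+,\ \Big(L_k-\cH-\frac{\omega_k'}{2\omega_k}\Big)z_k^-+{\cal N}_k+O_3\Big).
\label{Jdot}
\end{equation}
The same formula holds for $J_k^T$, with only the tensor components retained. At the cost of an $O_3$ term we replace $\omega_k'/\omega_k$ by $-B({\bf k},{\bf k})/\omega_k^2$.

The bilinear term in (\ref{Jdot}) oscillates with frequency $\Phi=-2\omega_k$. The trilinear terms couple modes with $k=p+l$, and have frequencies $\Phi=-\omega_k\pm\omega_p\pm\omega_l$. There are two cases.

Suppose first that $p$ and $l$ are parallel. A rotation through $\pi/2$ about their common line fixes the three wave vectors and the scalar amplitudes, and reverses the sign of every TT tensor. Each trilinear term is invariant under rotations. Each also contains either one or three tensor factors. Hence it vanishes.

Suppose next that $p$ and $l$ are not parallel. Then $p\times l$ is a non-zero integer vector, so the triangle with sides $\omega_p,\omega_l,\omega_k$ has area bounded below. By Heron's formula, the product of the four possible values of $|\Phi|$ is 16 times the square of this area. Each value is at most $C(|p|+|l|)$. Therefore, at all times,
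\begin{equation}
|1/\Phi|\le C(|p|+|l|)^3,\qquad |(1/\Phi)'|\le\tC\delta\,(|p|+|l|)^7 .
\label{div}
\end{equation}

Every surviving term $T$ in (\ref{Jdot}), apart from the remainder, satisfies $T'=i\Phi T+T_1$. Here $T_1$ contains either a derivative of the coefficient or one factor $(z^\pm)'\mp i\omega z^\pm=O_2$, so it is one order higher than $T$. Consequently
\begin{equation}
\int T\,d\eta=\Big[\frac T{i\Phi}\Big]-\int\Big(\frac{T_1}{i\Phi}+T\Big(\frac1{i\Phi}\Big)'\Big)d\eta .
\label{ibp}
\end{equation}
Multiply by $|k|^9$ and sum absolute values over the modes. The symbols in ${\cal N}_k$ are $O(|p|+|l|)$, so by (\ref{div}) at most sixteen powers of $|p|+|l|$ occur. The sums are then bounded by $H^{16}$ norms, by Young's inequality. The boundary terms are at most $\tC d^3/\delta^2=\tC\eps a^{-7/10}$, evaluated at the two ends. The integrals, including that of the remainder in (\ref{Jdot}), are at most
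\[
\tC\int\frac{d^4}{\delta^2}\,d\eta=\tC\eps\int a^{-3/5}\,\frac{dn}y\le\tC\eps .
\]
We conclude that, however many e-folds have elapsed,
\begin{equation}
\sum_k|k|^9\Big(|J_k(n)-J_k(0)|+|J^T_k(n)-J^T_k(0)|\Big)\le\tC\eps .
\label{adiab}
\end{equation}

\subsection{The averaged equations}

The means of (\ref{e1}) and (\ref{e3}) are
\[
\bar\phi'=\bar\Pi+O_3,\qquad \bar\Pi'=-2\cH\bar\Pi-a^2V_\phi(\bar\phi)+O_3 .
\]
Here we used that the mean of $h_{ab}\pa_a\pa_b\psi$ is $O_3$, because ${\rm div}\,h=O_2$. These equations give (\ref{a1}).

Integration by parts gives $\langle{\cal R}\rangle=\langle g^{ij}(\Gamma^a_{ib}\Gamma^b_{ja}-\Gamma^a_{ij}\Gamma^b_{ab})\rangle=-\frac14\overline{|\pa h|^2}+O_3$. By Parseval's identity, with $P$ acting mode by mode,
\[
\overline{\tilde\Pi^2+|\pa\psi|^2+|PS|^2+\tfrac14|\pa Ph|^2}=2\delta^2w,\qquad
\overline{\tilde\Pi^2+|PS|^2}=\delta^2w+\tfrac12{\rm Re}\sum_k(z_k^+,z_k^-).
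\]
The mean of the Hamiltonian constraint is therefore (\ref{a2}), with error $O(d^3/\delta^2)$. The second average above is at most $2\delta^2w$, so (\ref{ray}) gives (\ref{a5}).

We also have $(3y^2)_n=6y^2+6\cH'/\delta^2$. Inserting (\ref{ray}) and (\ref{a2}), we obtain
\[
(3y^2)_n=4uU-x^2-|\sigma|^2-\delta^{-2}\,{\rm Re}\sum_k(z_k^+,z_k^-)+O(\eps a^{-7/10}).
\]
The integral of the oscillating term over $dn=\cH\,d\eta$ is $O(\eps)$, by (\ref{ibp}). This proves (\ref{a3}).

From (\ref{a1}) we get $(x^2/2+uU)_n=4uU-x^2+O(\eps e^{-n/2})$. Comparing this with (\ref{a2}) and (\ref{a3}), we find
\[
r+\int_0^n|\sigma|^2dn=r_0+O(\eps).
\]
On the other hand (\ref{adiab}) gives $w=\sum_kJ_k(0)|k|_\gamma+O(\eps)$, and $\langle1\rangle=1$ gives $\det\gamma=1+O(\eps^2)$. These facts prove (\ref{a4}).

It remains to improve (\ref{boot}). Let $\ell^2$ be the largest eigenvalue of $\gamma^{-1}$. By (A2),
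\[
\ell/K\le\sum_kJ_k(0)|k|_\gamma\le r_0+O(\eps)\le3+O(\eps).
\]
Since $\det\gamma$ is close to one, this bounds $\gamma$ and $\gamma^{-1}$ in terms of $K$ alone. The first inequality also gives $w_{\min}\ge1/K$. From (\ref{adiab}), (A1) and (A3) we then obtain
\[
\zeta\le C\delta,\qquad \|\pa h\|_{L^\infty}\le(C\kappa+\tC\sqrt\eps\,)\delta ,
\]
with $C$ depending only on $K$. Equations (\ref{a2}) and (\ref{a4}) give $y\ge1/C$, $|B|\le C\delta$ and $|\bar\Pi|+|B|\le C\cH$. Finally, (\ref{a1}) bounds $x$ in terms of $K$, $M$ and $\phi_-$, and then (\ref{a2}) bounds $y$. Thus, with $K_1$ and $K_2$ chosen larger than twice these constants, all the bounds (\ref{boot}) improve for small $\eps$. This proves Proposition \ref{prop}.

\section{Generality of inflation}
\label{sec:gen}

Neither theorem can fail unless it fails along a sequence of data with $\eps\to0$ and $v\to0$. We therefore work with such a sequence, and pass to subsequences freely. In the first two subsections we may assume that $\phi_0$, $x_0$, $r_0$ and $w_{\min}$ converge.

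\subsection{Freezing of the inflaton}

Equation (\ref{a1}) gives
\begin{equation}
x=x_0e^{-n}+O(u)+O(\eps e^{-n/2}),\qquad
\bar\phi=\phi_0+\int_0^n\frac{x_0e^{-n}}y\,dn+O(u+\eps).
\label{freeze}
\end{equation}
The integral is bounded in terms of $K$. So if $\phi_-$ is chosen low enough, $\bar\phi$ cannot reach it while $u$ is small. Up to the slice $a=v^{-1/8}$ we have $u\le\sqrt v$, and hence $3y^2=x_0^2e^{-2n}/2+r+o(1)$. For constant $r$,
\[
\int_0^\infty\frac{\sqrt3\,|x_0|e^{-n}\,dn}{\sqrt{x_0^2e^{-2n}/2+r}}=\sqrt6\arsinh\frac{|x_0|}{\sqrt{2r}} .
\]
Together with (\ref{a4}) this proves part (i) of Theorem \ref{th1}.

\subsection{The number of e-folds}

For Higgs inflation we may assume $\phi_*>0$, by symmetry. Shift the e-fold variable to $\tau=\frac14\ln u$, and apply Proposition \ref{prop} with arbitrarily large $M$. On compact intervals of $\tau$, the functions $\bar\phi$, $x$ and $y^2$ are uniformly Lipschitz up to errors $O(\eps)$. Along a subsequence they converge uniformly, and so does $r$. The limit obeys
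\[
\phi_\tau=\frac xy,\qquad x_\tau=-x-\frac{uU_\phi}y,\qquad 3y^2=\frac{x^2}2+r+uU,\qquad w_{\min}\le r\le r_0 .
\]
By (\ref{freeze}), $x=O(u)$ and $\phi\to\phi_*$ as $\tau\to-\infty$. We follow this solution until the time $\tau_e$ at which $F=F_e$. Define
\[
W=\frac U{U_\phi}=\sqrt{\frac38}\,D\,(F-1),\qquad
Q=\int W\,d\phi=\frac34(F-\ln F)+\frac F{8\xi},\qquad
G=\frac{U_\phi}{\sqrt{3U}}\propto\frac1{FD}\,.
\]
For $F\ge F_e$ we have $1\le D^2\le3/2$ and $-1\le d\ln D/d\ln F\le0$. Hence $-\sqrt{2/3}\le G_\phi/G\le0$.

Introduce the variables
\[
\theta=-\frac x{\sqrt u\,G},\qquad j=\frac{\sqrt{uU/3}}y\in(0,1).
\]
Here $\theta$ is the ratio of the field velocity to its slow-roll value, and $j^2$ is the fraction of the energy in the potential. The equations become
\begin{equation}
Q_\tau=-j\theta,\qquad \theta_\tau=3(j-\theta)-j\theta^2\,\frac{|G_\phi|}{GW},\qquad
\frac1{j^2}=1+\frac{\theta^2}{6W^2}+\frac r{uU}.
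\label{ode}
\end{equation}
Since $\theta\to0$ in the past and $x<0$, it follows that $0<\theta\le1$. In particular $\phi$ decreases strictly, so the exit times of the sequence converge to $\tau_e$. Define $\tau_0$ and $\tau_1$ by $u=w_{\min}$ and $u=21r_0$ respectively.

{\em Lower bound.} We have $-Q_\tau\le j\le\min(1,\sqrt{u/w_{\min}}\,)$. The decrease of $Q$ before $\tau_0$ is thus at most $1/2$, and
\[
Q(F_*)-Q(F_e)\le\tfrac12+\max(\tau_e-\tau_0,0).
\]
Moreover $x^2=\theta^2uU/(3W^2)\le\frac23uU$, and $U\ge U(F_e)>0.287$. For $\tau_1\le\tau\le\tau_e$ this gives
\[
uU-x^2-2r\ge u\Big(\frac{0.287}3-\frac2{21}\Big)>0 .
\]
By (\ref{a5}) the inhomogeneous solutions accelerate throughout this interval, so $\liminf N\ge\tau_e-\tau_1$. Now $\tau_1-\tau_0=\frac14\ln(21r_0/w_{\min})$, and
\[
\tfrac34(F_e-\ln F_e)+\tfrac12+\tfrac14\ln21<2.302 .
\]
This proves the lower bound in (\ref{Nb}). If $\tau_e<\tau_0$ that bound is negative and there is nothing to prove.

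{\em Upper bound.} In the limit, (\ref{a2}) and (\ref{a3}) give $(3y^2)_\tau-6y^2\le2(u-w_{\min})$. So $ye^{-\tau}$, which is proportional to $\cH$, decreases strictly for $\tau<\tau_0$. An uninterrupted accelerated stage therefore cannot extend below $\tau_0$ in the limit, and $\limsup N\le\max(\tau_e-\tau_0,0)$.

Put $Z=Q-\theta/3$. We use $\theta(1-j)-j\le1-2j$ and $2(1-j)\le j^{-2}-1$, together with
\[
\frac1{6W^2}\le\frac4{9(F-1)^2},\qquad \frac{|G_\phi|}{3GW}\le\frac4{9(F-1)} .
\]
Then (\ref{ode}) gives
\[
Z_\tau\le-1+\chi(F)+\frac r{uU},\qquad \chi(F)=\frac{4F}{9(F-1)^2}.
\]
The function $\chi$ decreases, and $1/(1-\chi)<3.55$ for $F\ge F_e$. Define $\hat F(Z)\le F$ by $Q(\hat F)=\max(Z,Q(F_e))$, and set
\[
\Psi(Z)=\int_{Q(F_e)-1/3}^Z\frac{dZ}{1-\chi(\hat F)}\ \ge0 .
\]
Then $\Psi_\tau\le-1+3.55\,r/(uU)$. Integrating from $\tau_0$, we see that $\tau_e$ is finite and that
\[
\tau_e-\tau_0\le\Psi(Q(F_*))+3.1\,r_0/w_{\min}.
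\]
With $F_+=(11+2\sqrt{10})/9$ we have
\[
\frac\chi{1-\chi}\,\frac{dQ}{dF}=\frac{3D^2(F-1)}{9F^2-22F+9}\le\frac1{2(F-F_+)} .
\]
Consequently
\[
\Psi(Q(F_*))\le\frac{3.55}3+Q(F_*)-Q(F_e)+\frac12\ln\frac{F_*}{F_e-F_+}<Q(F_*)+\frac12\ln F_*+0.9 .
\]
This gives the upper bound in (\ref{Nb}). Both bounds hold for the limit with a strict margin, so they hold far enough along the sequence. Theorem \ref{th1} is proved.

\subsection{Leaving the Hubble radius}

We turn to Theorem \ref{th2}, where $F_0=F(\phi_0)\to\infty$ and so $U_\phi\to0$. Apply Proposition \ref{prop} up to $u=M$, with $M$ large and fixed. On this slice
\[
\delta=\delta_1\equiv\eps(v/M)^{1/4},\qquad \zeta+|B|\le C\delta_1,\qquad \bar\Pi=o(\delta_1),\qquad |\bar\phi-\phi_0|\le C ,
\]
by the proposition and (\ref{a1}). The constant $C$ does not depend on $M$.

We continue from there until $\cH$ reaches a small constant $c$. As bootstrap assumptions, let $\gamma$ change by at most a factor of two and $\bar\phi$ by at most 2, and let
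\begin{equation}
\zeta+|B|\le K_3\delta_1,\qquad |\bar\Pi|\le\cH,\qquad \int|\bar\Pi|\,d\eta\le1 .
\label{boot2}
\end{equation}
The mean Hamiltonian constraint reads
\[
3\cH^2=a^2V_0(1+o(1))+\tfrac12\bar\Pi^2+O(K_3^2\delta_1^2),
\]
and $a^2V_0\ge M\delta_1^2$. For $M\gg K_3^2$ it follows that $\cH$ and $\mu$ are comparable to $a\sqrt{V_0}$. This stage therefore lasts at most $\ln(1/\delta_1)+C$ e-folds, and
\[
\int\delta_1\,d\eta\le\frac C{\sqrt M},\qquad \int\frac{\delta_1^2}{\cH}\,d\eta\le\frac CM,\qquad \int\mu^2d\eta\le Cc .
\]
Lemma \ref{lem} with $s=4$ gives $E_4'\le C(m+\mu^2)E_4$. For large $M$ and small $c$ the integral of $m+\mu^2$ is at most 2. So $\zeta\le C\delta_1$, with $C$ independent of $K_3$.

Next we average (\ref{e1})--(\ref{e3}). In (\ref{e2}) we use its trace, $3\lambda=\alpha{\cal R}-\Delta_g\alpha-\alpha|\nabla\phi|^2$. The terms linear in the inhomogeneities have zero mean, so
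\begin{gather*}
\gamma'=O(K_3\delta_1),\qquad \bar\phi'=\bar\Pi+O(\cH K_3^2\delta_1^2),\\
B'+2\cH B=O(K_3^2\delta_1^2),\qquad \bar\Pi'+2\cH\bar\Pi=O(\cH^2/F_0+K_3^2\delta_1^2).
\end{gather*}
Integrating these equations, we obtain
\begin{gather*}
|B|\le C\delta_1\Big(1+\frac{K_3^2}{\sqrt M}\Big),\qquad
|\bar\Pi|\le o(\delta_1)+\frac{C\cH}{F_0}+\frac{CK_3^2\delta_1^2}{\cH},\\
\int|\bar\Pi|\,d\eta\le o(1)+C\,\frac{1+\ln(1/\delta_1)}{F_0}+\frac{CK_3^2}M .
\end{gather*}
The metric $\gamma$ changes by $O(K_3/\sqrt M)$, and $\bar\phi$ by at most $\int|\bar\Pi|\,d\eta+o(1)$. We choose first $K_3$, then $M$, and then $\Gamma$ sufficiently large. All the bootstrap assumptions are then improved, and the foliation reaches $\cH=c$.

On that slice $\zeta$, $B$ and $\bar\Pi$ tend to zero, and $a^2V_0\to3c^2$. After rescaling lengths by $a$, a subsequence of the data converges in $H^5\times H^4$ to a flat slice of a de Sitter torus with Hubble rate $c$. As a function of $\phi-\bar\phi$, the rescaled potential converges to the constant $3c^2$, locally uniformly with all derivatives.

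We now use Cauchy stability in wave gauge \cite{Kato,RingBook}. It states that, under such convergence of data and coefficients, the solutions eventually exist on any compact time interval on which the limit exists, and converge there in the same norms. This implies convergence in $C^2$. Taking an interval which contains $N_0$ e-folds after the torus has left the Hubble radius proves Theorem \ref{th2}.

\section{Starobinsky inflation in the Jordan frame: comparison with the homogeneous case}
\label{sec:jordan}

The result is simplest when the initial mean shear vanishes and the wave stress $\sum_kJ_k\,{\bf k}\otimes{\bf k}/\omega_k$ is isotropic, at least up to $o(1)$. An example is $B_0=0$, $\gamma_{ij}=\delta_{ij}$, $\pi_0$ constant and $\psi_0\propto\cos x^1+\cos x^2+\cos x^3$.

In this case $\Omega_{\min}=\Omega_r$ in the limit. Indeed, any other unimodular metric has $|k|_{\gamma_1}=|T{\bf k}|$ for a positive symmetric matrix $T$ with $\det T=1$. Then
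\[
\sum_kJ_k|T{\bf k}|\ge\sum_kJ_k\,\frac{{\bf k}\cdot T{\bf k}}{\omega_k}=\frac w3\,{\rm tr}\,T\ge w .
\]
The two sides of (\ref{disp}) then agree. For the Starobinsky model we get
\[
F_*=F_0\,\frac{\sqrt6+x_0}{\sqrt6-x_0}\,\big(1+o(1)\big).
\]

The Jordan-frame volume defines the scale factor $a_J=aF(\bar\phi)^{-1/2}(1+O(\delta))$. Let $H_J$ be its expansion rate, let $R$ be the average of the Jordan scalar curvature over the slice, and let a dot denote the derivative with respect to mean Jordan proper time. Initially, to leading order,
\[
H_J=\sqrt{F_0}\,H_0\Big(1-\frac{x_0}{\sqrt6}\Big),\qquad \frac{\dot F}{F}=2\sqrt{F_0}\,H_0\,\frac{x_0}{\sqrt6}.
\]
Hence, as $\eps,v\to0$,
\begin{equation}
F_*=1+2\beta\Big(R+\frac{\dot R}{H_J}\Big)\bigg|_{\rm initial}.
\label{jordan}
\end{equation}
By (\ref{Nb}), we have $N>60$ for $F_*\ge88$, and $N<60$ for $3\le F_*\le75$. In terms of $\phi_*$, the undecided band is only $0.2\,m_p$ wide. Over the same slices $\ln a_J$ grows by an additional amount between zero and $\frac12\ln(F_*/F_e)$, up to $o(1)$. If e-folds are counted with $a_J$, the value 88 is therefore unchanged, and 75 is replaced by 73.

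Two features of the homogeneous picture of \cite{MMT} change. First, a homogeneous field dominated by kinetic energy is displaced by about $\sqrt{2/3}\,\ln(H_0/\sqrt{V_0})$. The band of bad initial conditions with $\dot\phi<0$ then moves up the plateau without bound as the energy grows. By (\ref{disp}), any fixed fraction of admissible waves stops this drift. For example, with equal kinetic and wave energies and the field moving downhill, $\phi_0\ge7.7\,m_p$ suffices however high the initial energy is. With all of the energy in waves, $\phi_0\ge5.5\,m_p$ suffices.

Second, it was found in \cite{MMT} that points of the $(H_J,R)$ plane with $R=0$ and $H_J>0$ never give sufficient inflation. The homogeneous constraint
\[
1+2\beta\Big(R+\frac{\dot R}{H_J}\Big)=\frac{\beta R^2}{6H_J^2}
\]
forces $\dot R<0$ at such points. In the presence of waves $\dot R$ is no longer fixed by $H_J$ and $R$, and such points can inflate. For $R=0$ and $x_0>0$ we have $\Omega_r=4F_*/(1+F_*)^2$. A field starting from the minimum thus yields 60 e-folds if the waves carry a fixed fraction of the energy below $4.4\%$, and fails to do so if the fraction lies between $5.2\%$ and $74\%$.

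\section{Conclusions}
\label{sec:concl}

We have extended the problem of generality of Starobinsky and Higgs inflation to initial conditions without symmetry, in which inhomogeneities may dominate the energy. On a small torus the action of each wave mode is conserved, up to a small error, over an arbitrary number of decelerated e-folds. This proves the radiation picture of \cite{Linde04,Linde17} for the data considered here. It also gives the explicit bounds (\ref{disp}) and (\ref{Nb}), and the Jordan-frame criterion (\ref{jordan}).

The smallness conditions on the torus and on the gravitational waves do not become more severe as the plateau is lowered. The only cost of a larger gap appears in Theorem \ref{th2}, where $F(\phi_0)$ must grow logarithmically if the torus is to leave the Hubble radius.

The analysis is classical, and we have not computed numerical values of $\eps_*$, $v_*$, $\kappa$ or $\Gamma$. It does not cover tori of Hubble size or larger, where black holes can form and where the simulations of \cite{GIS,anti} are set. Nor does it cover data dominated by gravitational waves, or waves confined to a plane.

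\end{document}
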